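# Targeting Tightness: Computing the Asymptotic Runtime of Linear Integer Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Termination of linear integer loops with conjunctive guards is decidable. The known complete techniques for their runtime restrict the eigenvalues of the update and in general yield only upper bounds. In this paper, we determine the worst-case runtime of all such loops. On inputs of absolute value at most $N$, a terminating loop has runtime $O(1)$, $\Theta(\log N)$, or $N^{\alpha+o(1)}$ with $\alpha>0$. It is decidable which case holds, and $\alpha$ is computable to any precision. The exponent can be transcendental, even for triangular updates. Finally, we show that if disjunctions are allowed in guards, then no algorithm distinguishes runtime $\Theta(\sqrt N)$ from $\Theta(N)$.

**Keywords:** Complexity Analysis · Tight Runtime Bounds · Decidability · Linear Loops · Subspace Theorem

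## 1 Introduction

Complete techniques for loop analysis began with termination. For linear loops with conjunctive guards, termination was proved decidable over the reals by Tiwari [23], over the rationals by Braverman [4], and over the integers by Hosseini, Ouaknine, and Worrell [15].

Much less is known about how long a terminating loop runs. Building on [14], Lommen, Meyer, and Giesl [17] compute upper runtime bounds for terminating *prs-loops*, where every eigenvalue has a rational power. Both there and in [18], they name guarantees on the *tightness* of runtime bounds as future work. Over the integers, even constant runtime has been shown decidable only for eigenvalues in $\{-1,0,1\}$ [11].

In this paper, we solve the tightness problem for linear loops with arbitrary eigenvalues, up to a factor $N^{o(1)}$. The following loop shows what kind of answer to expect:

$$
\textbf{while } x_1>0\land x_3>0\land x_4>0\land x_3<x_2+x_5\ \textbf{ do }\ 
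\begin{bmatrix}x_1\\x_2\\x_3\\x_4\\x_5\end{bmatrix}\leftarrow
\begin{bmatrix}3x_1-3x_2\\3x_2\\2x_3-2x_4\\2x_4\\x_5\end{bmatrix}
\tag{1}
$$

This is a triangular *prs*-loop with the eigenvalues $1,2,3$. Its worst-case runtime is $\Theta(N^{\log_6 3})$, see Ex. 2.2. By the Gelfond–Schneider theorem, this exponent is transcendental.

Our approach describes a family of inputs by the orders of magnitude $N^w$ of the coefficients in the loop's closed form. Schmidt's Subspace Theorem tells us which magnitudes are attained by integer inputs. To decide whether the guard can stay true, we distinguish two time scales. In the first $O(\log N)$ iterations, different exponentials compete, which causes the logarithms in the exponent. Afterwards, only the polynomial factors of the largest exponential compete. We obtain necessary conditions on both scales and show that they become sufficient after a small convex perturbation of the magnitudes.

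**Structure of the Paper:** In Sect. 2, we introduce closed forms and decide constant and logarithmic runtime. In Sect. 3, we compute the runtime exponent and show that this is impossible for disjunctive guards. Sect. 4 discusses related work and limitations. Two auxiliary lemmas are proved in the appendix.

**New Contributions Compared to [11, 17]:**

- We obtain matching lower and upper exponents, without any assumption on the eigenvalues.
- We decide constant and logarithmic runtime over $\mathbb Z$ for all conjunctive linear loops.
- We prove that runtimes like $\log\log N$ or $(\log N)^2$ do not occur for these loops.
- We show that tight bounds are not computable for the full class of linear *prs*-loops.

**Main Completeness Results:** Let $R(N)$ be the largest number of iterations on an integer input whose entries have absolute value at most $N$.

**Theorem 3.7 (Completeness for Conjunctive Linear Loops).** *For every terminating conjunctive linear loop, exactly one of the following holds:*

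- *(a) $R(N)=O(1)$,*
- *(b) $R(N)=\Theta(\log N)$,*
- *(c) $R(N)=N^{\alpha+o(1)}$ for a real number $\alpha>0$.*

*It is decidable which case holds. In case (c), $\alpha$ can be computed to any prescribed precision. Moreover, one can compute a first-order formula over $(\mathbb R,+,\cdot,<)$ that defines $\alpha$ from the numbers $\ln|\lambda|$, where $\lambda$ ranges over the non-zero eigenvalues. In particular, $\alpha$ is algebraic over the field generated by these numbers.*

The restriction to conjunctive guards cannot be dropped.

**Theorem 3.9 (Undecidability for Disjunctive Guards).** *Consider linear loops with triangular updates, eigenvalues in $\{1,2\}$, and guards built with $\land$ and $\lor$. Under the promise that $R(N)=\Theta(\sqrt N)$ or $R(N)=\Theta(N)$, it is undecidable which of the two holds.*

## 2 Constant and Logarithmic Runtime

**Definition 2.1 (Linear Loops, Worst-Case Runtime).** A *linear loop* has the form $\textbf{while }\varphi\textbf{ do }x\leftarrow Ax+a$. Here, $A\in\mathbb Z^{d\times d}$, $a\in\mathbb Z^d$, and $\varphi$ is built with $\land$ and $\lor$ from linear inequations with integer coefficients (*atoms*). The loop is *conjunctive* if $\lor$ does not occur. Let $\operatorname{rc}(x)$ be the number of iterations on the input $x\in\mathbb Z^d$. The loop is *terminating* if $\operatorname{rc}(x)$ is always finite. Its *worst-case runtime* is $R(N)=\max\{\operatorname{rc}(x)\mid \|x\|\le N\}$, where $\|\cdot\|$ is the maximum norm.

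**Example 2.2.** After $n$ iterations of (1), the variables have the values
$$3^n(x_1-nx_2),\quad 3^nx_2,\quad 2^n(x_3-nx_4),\quad 2^nx_4,\quad x_5 .$$
Let $\theta=\log_3 2$. Suppose that $\|x\|\le N$ and that the guard holds at the times $0,\dots,T$, where $T\ge3$. Then $x_2<N/T$ and $x_3>Tx_4$. At time $n=\lfloor\log_3T\rfloor\le T/2$, the last atom yields
$$T^{1+\theta}/4\;\le\; 2^n(x_3-nx_4)\;<\;3^nx_2+x_5\;<\;2N .$$
Conversely, choose $x_4=1$, $x_3=T$, $x_2=\lceil T^\theta\rceil$, and $x_1=x_5=Tx_2$. With $u=3^n/T$, we have
$$2^nT=T^{1+\theta}u^\theta<T^{1+\theta}(1+u)\le 3^nx_2+x_5 .$$
So this input runs for $T$ iterations. Hence, $R(N)=\Theta(N^{1/(1+\theta)})=\Theta(N^{\log_63})$.

Except in Thm. 3.9, we consider a fixed terminating conjunctive linear loop. The letter $C$ denotes positive constants whose value may change between occurrences.

We use the following standard facts on semialgebraic sets [3, 8]:

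- The first-order theory of the real field has effective quantifier elimination, also with real algebraic constants.
- A semialgebraic subset of $\mathbb R$ that is unbounded above contains a half-line.
- A semialgebraic family of non-empty sets has a semialgebraic choice function.
- A positive semialgebraic function of $L$ lies between $L^{-C}$ and $L^C$ for large $L$.

### 2.1 Closed Forms

We first normalize the loop in three steps.

1. We add a variable $z$ with the constant value $1$. Then the update is $x\leftarrow Ax$, and every atom can be written as $g(x)\ge0$ for an integer linear form $g$.
2. We chain the loop with itself as in [17], i.e., we perform a fixed number of iterations in one step. We choose this number such that $1$ is the only root of unity among the new eigenvalues.
3. We restrict the loop to the lattice of integer points in the image of $A^{d+1}$ and choose a basis of this lattice. Every run enters this lattice within $d+1$ iterations, and $A$ is injective on it.

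Each step replaces $R$ by a function $R'$ with $R(N)\le C\,R'(CN)+C$ and vice versa, so it does not affect our claims. Thus, we may assume the following. The matrix $A\in\mathbb Z^{D\times D}$ is non-singular, and $1$ is its only eigenvalue that is a root of unity. There is an integer linear form $z$ with $z\circ A=z$, and the inputs (*states*) are the $x\in\mathbb Z^D$ with $z(x)=1$. The guard is $g_1(x)\ge0\land\dots\land g_m(x)\ge0$.

We identify the atoms with the indices $1,\dots,m$. In addition, let $g_0=z$ and let $g_{m+1},\dots,g_{m+D}$ be the coordinate functions. For $0\le i\le m+D$, we have the closed form

$$
g_i(A^nx)=\sum_\lambda p_{i\lambda}(x;n)\,\lambda^n,\qquad p_{i\lambda}(x;n)=\sum_{k=0}^{D-1}c_{i\lambda k}(x)\,n^k, \tag{2}
$$

where $\lambda$ ranges over the eigenvalues. Each $c_{i\lambda k}$ is a computable linear form with coefficients in $\mathbb Q(\lambda)$. It depends only on the component of $x$ in the generalized eigenspace $E_\lambda$. A Galois automorphism $\sigma$ maps $c_{i\lambda k}$ to $c_{i,\sigma\lambda,k}$. The only common zero of all these forms is $0$. The letter $\rho$ always denotes a positive real eigenvalue, and we put $p_{ir}=0$ if $r$ is not an eigenvalue.

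We need three elementary facts.

**(F1) Shifts.** We have $p_{i\lambda}(Ax;n)=\lambda\,p_{i\lambda}(x;n+1)$. Let $U$ act as $A/\lambda$ on each $E_\lambda$, and let $U^s=\sum_{j<D}\binom sj(U-I)^j$ for real $s$. Then $U^s$ is a real polynomial in $A$, its norm is $O((1+|s|)^D)$, and $p_{i\lambda}(U^sx;n)=p_{i\lambda}(x;n+s)$. The projections onto the $E_\rho$ are real polynomials in $A$ as well, and the projection onto $E_1$ is rational.

**(F2) Liouville's inequality.** Let $x\in\mathbb Z^D$ and $c_{i\lambda k}(x)\neq0$. The product of $c_{i\mu k}(x)$ over the conjugates $\mu$ of $\lambda$ is a non-zero rational number with bounded denominator. So its absolute value is at least $1/C$, and $|c_{i\lambda k}(x)|\ge\|x\|^{1-D}/C$.

**(F3) Kronecker's theorem.** Every eigenvalue $\lambda\ne1$ is a non-zero algebraic integer and not a root of unity. Thus, it has a conjugate of modulus greater than $1$. The product of the moduli of its conjugates is at least $1$.

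As is known from [23], positive eigenvalues govern non-termination. The next lemma is a quantitative form of this principle. It needs the guard only on a window of constant length, and its conclusion holds at real times. Derivatives refer to the time argument.

**Lemma 2.3 (Dominance of Positive Eigenvalues).** *There are $M,q\in\mathbb N$ and $C>0$ with the following property. Let $x\in\mathbb R^D$, $\tilde x=(I+A)^Mx$, and $s\ge0$. If $g_i(A^nx)\ge0$ for all integers $n$ with $\lfloor s\rfloor\le n\le\lfloor s\rfloor+q$, then*

$$
\sum_\rho p_{i\rho}(\tilde x;s)\,\rho^s\;\ge\;\frac1C\,\max_{\lambda,k}\,\bigl|p^{(k)}_{i\lambda}(x;s)\bigr|\,|\lambda|^s. \tag{3}
$$

The proof is in the appendix. We keep the notation $\tilde x$ from now on.

### 2.2 Patterns

We will show that at a suitable time in a long run, each atom is either constant or dominated by one large positive term. A pattern records this information.

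**Definition 2.4 (Patterns).** A *pattern* consists of a set $G$ of atoms and a positive eigenvalue $\rho_i$ for each $i\in G$. It is labeled *weak* or *strong*. Let $Z$ be the space of all $x\in\mathbb Q^D$ such that

- $c_{i\lambda k}(x)=0$ for all atoms $i\notin G$ and all $(\lambda,k)\neq(1,0)$, and
- if the pattern is strong, $c_{i\lambda k}(x)=0$ whenever $i\in G$ and $|\lambda|>\rho_i$.

Let $Z_0=\{x\in Z\mid z(x)=0 \text{ and } g_i(x)=0\text{ for all atoms } i\notin G\}$. The pattern is *realizable* if the following two conditions hold.

- **(P1)** There is a state $x^*\in Z$ with $g_i(x^*)\ge0$ for all atoms $i\notin G$.
- **(P2)** For every $Q\ge1$ there is a $y$ in the real span of $Z_0$ such that, for all $i\in G$,
$$c_{i\rho_i0}(y)\ \ge\ Q\cdot\Bigl(1+\sum_{(\lambda,k)\ne(\rho_i,0)}|c_{i\lambda k}(y)|\Bigr).$$

The spaces $Z$ and $Z_0$ are computable and $A$-invariant. Realizability is decidable, because (P1) is an integer linear program and (P2) is a first-order sentence over the reals.

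**Example 2.5.** For (1), let $G$ contain all four atoms, with the eigenvalues $3,2,2,3$. This strong pattern is realizable: in (P2), take $(x_1,\dots,x_5,z)=(u^4,u^3,u^2,u,0,0)$ for large $u$.

**Lemma 2.6 (Patterns and Runtime).**

- *(a) $R$ is unbounded iff some weak pattern is realizable.*
- *(b) If $R(N)\ne O(\log N)$, then some strong pattern is realizable.*
- *(c) If some strong pattern is realizable, then $R(N)=\Omega(N^a)$ for some $a>0$.*

*Proof.* *From patterns to runs.* The least norm of a solution $y$ in (P2) is semialgebraic in $Q$. So we can choose $\|y\|\le Q^C$ for large $Q$. Round $y$ to the lattice $Z_0\cap\mathbb Z^D$ and add $x^*$. This gives a state $x=y+O(1)$ in $Z$.

For $i\notin G$, we have $g_i(A^nx)=g_i(x^*)\ge0$ for all $n$. For $i\in G$, the coefficient $c_{i\rho_i0}(x)$ is positive and exceeds the absolute values of all other coefficients of the atom by a factor of at least $Q/C$. Hence, $\operatorname{rc}(x)\to\infty$ for $Q\to\infty$. If the pattern is strong, then
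$$g_i(A^nx)\ge c_{i\rho_i0}(x)\,\rho_i^n\,\bigl(1-C(1+n)^D/Q\bigr),$$
and thus $\operatorname{rc}(x)=\Omega(Q^{1/D})$. This proves (c) and the "if" part of (a).

*From runs to patterns.* Take a sequence of states $x$ with $T=\operatorname{rc}(x)\to\infty$. For (b), we can also require $T/\log(2+\|x\|)\to\infty$. We pass to subsequences freely. In particular, we assume that the same polynomials $p_{i\lambda}(x;\cdot)$ with $0\le i\le m$ are non-zero for all $x$. One of them is $p_{0,1}=1$.

These polynomials have a bounded number of complex roots. So $[T/3,T/2]$ contains an interval of length $\Omega(T)$ at distance $\Omega(T)$ from all roots. On this interval, each of the polynomials satisfies $|p^{(k)}|=O(T^{-k})\,|p|$. For two non-zero terms with $|\lambda|\ne|\mu|$, the function
$$t\mapsto\ln\bigl|p_{i\lambda}(x;t)/p_{j\mu}(x;t)\bigr|+t\ln|\lambda/\mu|$$
has derivative $\ln|\lambda/\mu|+O(1/T)$ there. Thus, it lies in $[-\sqrt T,\sqrt T]$ for only $O(\sqrt T)$ integers $t$. Choose an integer $t$ in the interval that avoids all these exceptions, and let $x'=A^tx$. Since $c_{i\lambda k}(x')=\lambda^tp_{i\lambda}^{(k)}(x;t)/k!$, the non-zero terms have the following properties:

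- (i) $c_{i\lambda k}(x')=o(|c_{i\lambda0}(x')|)$ for $k\ge1$.
- (ii) $|c_{i\lambda0}(x')/c_{j\mu0}(x')|$ tends to $0$ or $\infty$ whenever $|\lambda|\ne|\mu|$.

Let $G$ consist of the atoms with $\max_\lambda|c_{i\lambda0}(x')|\to\infty$. We may assume that this maximum is bounded for all other atoms.

Let $i\notin G$. The integers $g_i(A^nx')$ with $n<D$ are bounded, so we may assume that they are the same for all $x'$. Then all $c_{i\lambda k}(x')$ are independent of $x'$. They vanish for $k\ge1$ by (i). They vanish for $|\lambda|\neq1$ by (ii) with $(j,\mu)=(0,1)$. By (F3) and conjugation, they vanish for all $\lambda\ne1$. So $g_i(A^nx')$ is a non-negative constant, independent of $n$ and $x'$.

Let $i\in G$. By (F1) and (i), we have $p_{i\rho}(\tilde x;t)\rho^t=((1+\rho)^M+o(1))\,c_{i\rho0}(x')$. By (ii), one of these terms dominates all others, say the one for $\rho_i$. Lemma 2.3 yields
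$$c_{i\rho_i0}(x')\ge\max_\lambda|c_{i\lambda0}(x')|/C\to\infty .$$
In case (b), every non-zero polynomial satisfies $|p_{i\lambda}(x;t)|=e^{o(T)}$. For the lower bound, note that $t$ is far from the roots and apply (F2) to the leading coefficient. Since $t\ge T/3$, the displayed inequality then rules out non-zero terms with $|\lambda|>\rho_i$.

Thus, all $x'$ lie in $Z$. Let $x^*$ be one of them, which gives (P1). The projections of $x'-x^*\in Z_0$ onto $\bigoplus_\rho E_\rho$ lie in the real span of $Z_0$, and they witness (P2). ∎

### 2.3 Completeness

**Theorem 2.7 (Constant and Logarithmic Runtime).** *Either $R(N)=O(1)$, or $R(N)=\Theta(\log N)$, or $R(N)=\Omega(N^a)$ for some $a>0$. It is decidable which case holds.*

*Proof.* There are finitely many patterns. By Lemma 2.6, it only remains to show that an unbounded $R$ is $\Omega(\log N)$. The states with $\operatorname{rc}(x)\ge T$ are the integer points of a polyhedron in $\mathbb R^D$, each of whose inequations has bit size $O(T)$. In fixed dimension, such a polyhedron contains an integer point of bit size $O(T)$ if it contains any integer point [22, Cor. 17.1b]. So $R(C^T)\ge T$ for all $T\geq 1$. ∎

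## 3 Runtime Exponents

We now determine the growth of $R$ in the third case of Thm. 2.7.

### 3.1 Weights and Integer Points

A weight prescribes the magnitude $N^{W_{i\lambda k}}$ for each coefficient in (2).

**Definition 3.1 (Weights).** A *weight* $W$ assigns a value $W_{i\lambda k}\in[-D,1]\cup\{-\infty\}$ to each index of (2) such that:

- **(W1)** $W_{i\lambda k}\ge W_{i,\lambda,k+1}$ and $W_{i\bar\lambda k}=W_{i\lambda k}$, where we put $W_{i\lambda D}=-\infty$.
- **(W2)** If $i$ and $k$ are fixed and $\lambda$ ranges over a class of conjugate eigenvalues, then the $W_{i\lambda k}$ are all $-\infty$, or they are all finite and have a non-negative sum.
- **(W3)** $W_{0,1,0}=0$, i.e., the form $z$ has weight $0$.

Let $\mathcal W$ be the set of finite values of $W$. With $N^{-\infty}=0$, we define
$$
\begin{aligned}
B(N)&=\{x\in\mathbb R^D\mid |c_{i\lambda k}(x)|\le N^{W_{i\lambda k}}\text{ for all }i,\lambda,k\},\\
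F^w&=\{x\in\mathbb C^D\mid c_{i\lambda k}(x)=0\text{ whenever }W_{i\lambda k}<w\}.
\end{aligned}
$$

The spaces $F^w$ decrease with $w$, and $F^w=0$ for $w>1$. By (W1), they are invariant under $A$ and under complex conjugation. By (W2), the space $F^{-D}$ is *rational*, i.e., spanned by rational vectors. Also by (W2), all finite weights for $\lambda=1$ are non-negative.

Let $X\subseteq F^{-D}$ be a rational subspace. For each $w\in\mathcal W$, choose a real complement of $X\cap\bigcup_{w'>w}F^{w'}$ in $X\cap F^w$. These complements decompose $X$. The projection onto the complement for $w$ vanishes wherever all forms of weight at most $w$ vanish, so its norm is bounded by a multiple of their largest absolute value. Hence, points $x\in X\cap N^{o(1)}B(N)$ can be written as

$$
x=\sum_{w\in\mathcal W}N^wy_w\qquad\text{with real } y_w\in X\cap F^w\text{ and }\|y_w\|\le N^{o(1)}. \tag{4}
$$

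For a subspace $X\subseteq F^{-D}$, define
$$\deg X=\int_{-D}^1\dim(X\cap F^w)\,dw-D\dim X .$$
This function takes finitely many values and satisfies $\deg(X+X')+\deg(X\cap X')\ge\deg X+\deg X'$. So among the rational subspaces of $F^{-D}$, there is a unique largest one of maximal degree. We call it $V(W)$, or just $V$.

The next lemma says that $V$ is the span of the integer points in $B(N)$, up to an arbitrarily small change of the exponents. It is a version of the parametric Subspace Theorem, see [5, 9, 10]. The appendix derives the form that we need.

**Lemma 3.2 (Integer Points of Prescribed Magnitude).**

- *(a) If $x_N\in\mathbb Z^D\cap N^{o(1)}B(N)$ along a sequence $N\to\infty$, then $x_N\in V$ for all large $N$ in this sequence.*
- *(b) For every $\zeta>0$ and all large $N$, the space $V$ is spanned by integer points of $N^\zeta B(N)$.*
- *(c) $V$ is $A$-invariant. One can compute a finite list of rational subspaces that contains all spaces $V(W)$, and for each $X$ in the list a first-order formula over the reals that expresses $V(W)=X$.*

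In such formulas, the positions of the entries $-\infty$ are handled by a finite case analysis.

### 3.2 Certificates

A *level* is the modulus $r$ of an eigenvalue, and we write $\ell_r=\ln r$. Note that $1$ is a level. We fix a rational $\gamma\in(0,1]$ with $|\ell_r-\ell_{r'}|\ge\gamma$ for all levels $r\ne r'$, an integer $\Lambda\ge1$ with $|\ell_r|\le\Lambda$ for all $r$, and
$$t_1=2(D+3)/\gamma .$$

For a weight $W$, let $\widehat W_{irk}=\max_{|\lambda|=r}W_{i\lambda k}$. We put $W_{irk}=-\infty$ if the level $r$ is not an eigenvalue. An atom without finite weights satisfies $g_i(A^nx)=0$ for all $x\in V$ and all $n$, so we ignore such atoms. Every other atom $i$ has a *top level* $r_i$, the largest $r$ with $\widehat W_{ir0}>-\infty$. By (W2) and (F3), either $r_i>1$, or $r_i=1$ and only the eigenvalue $1$ has finite weights in this atom.

*Early times.* At time $n=t\ln N$, the terms of level $r$ have magnitude $N^{\widehat W_{ir0}+t\ell_r}$. For $0<\delta\le\gamma/2$, the times at which $r$ wins by a margin are
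$$
J_{ir}=\{t\ge\delta\mid \widehat W_{ir0}+t\ell_r\ge\widehat W_{ir'0}+t\ell_{r'}+\delta(1+t)\ \text{ for all levels } r'\ne r\},
$$
where $J_{ir}=\varnothing$ if $\widehat W_{ir0}=-\infty$. For fixed $i$, these are disjoint closed intervals. By the choice of $t_1$, we have $[t_1,\infty)\subseteq J_{ir_i}$. If $r_i=1$, then $J_{i1}=[\delta,\infty)$.

*Late times.* At time $n=N^\tau$, the monomial of degree $k$ in $p_{ir_i}$ has magnitude $N^{W_{ir_ik}+k\tau}$. For $\alpha>0$, let $K_i$ be the set of all $k$ that are the unique maximizer of $W_{ir_ik}+k\tau$ for some $\tau\in(0,\alpha)$. Every $k\in K_i$ satisfies $W_{i,r_i,k+1}<W_{ir_ik}$. Moreover, if $W_{ir_i0}$ is finite, then $\min K_i$ is the largest $k$ with $W_{ir_ik}=W_{ir_i0}$.

A certificate requires the winning terms to be positive.

**Definition 3.3 (Certificates).** Let $W$ be a weight and $\alpha>0$. The pair $(W,\alpha)$ is a *$\delta$-certificate* if the following conditions hold, where $i$ ranges over the atoms.

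- **(C1)** If $J_{ir}\ne\varnothing$, then $W_{ir0}=\widehat W_{ir0}$. In particular, $r$ is then an eigenvalue.
- **(C2)** $\max_k(W_{ir_ik}+k\tau)=\max_k(\widehat W_{ir_ik}+k\tau)$ for all $\tau\in[0,\alpha]$.
- **(C3)** For every $w\in\mathcal W$ and all sufficiently large real $L$, there is a real $y\in V\cap F^w$ with
  - $p_{ir}(y;tL)>0$ for all $i,r,t$ such that $W_{ir0}=w$ and $t\in J_{ir}$, and
  - $c_{ir_ik}(y)>0$ for all $i,k$ such that $k\in K_i$ and $W_{ir_ik}=w$.
- **(C4)** There is a state $x^*\in V$ with $c_{i1k}(x^*)>0$ for all $i,k$ such that $r_i=1$, $k\in K_i$, and $W_{i1k}=0$.

**Example 3.4.** For $T=N^\alpha$ with $\alpha=\log_63$, the inputs of Ex. 2.2 give $x_1,\dots,x_5$ the weights $1,\,1-\alpha,\,\alpha,\,0,\,1$. In the last atom of (1), the levels $1,2,3$ yield the lines $1$, $\alpha+t\ln2$, and $1-\alpha+t\ln3$. The term of level $2$ is negative, so its line must never win. The other two lines meet at $t=\alpha/\ln3$. This leads to the condition $\alpha(1+\log_32)\le1$, which holds with equality.

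### 3.3 From Long Runs to Certificates

**Lemma 3.5 (Existence of Certificates).** *Let $\alpha>0$ and $R(N)\ge N^\alpha$ for infinitely many $N\in\mathbb N$. Then there is a weight $W$ such that $(W,\alpha)$ is a $\delta$-certificate for all $0<\delta\le\gamma/2$.*

*Proof.* For these $N$, choose states $x$ with $\|x\|\le N$ and $\operatorname{rc}(x)\ge N^\alpha$. By (F2), we can pass to a subsequence on which each $c_{i\lambda k}(x)$ is always zero, or is never zero and $\log_N|c_{i\lambda k}(x)|$ converges in $[1-D,1]$. Define
$$W_{i\lambda k}=\max_{k'\ge k}\ \lim\ \log_N|c_{i\lambda k'}(x)| .$$
This is a weight, where (W2) follows from (F2). By Lemma 3.2(a), $x\in V$ for large $N$. Decompose $x$ as in (4) with $X=V$. Then $\tilde x=\sum_wN^w\tilde y_w$ with $\tilde y_w\in V\cap F^w$. We show that the $\tilde y_w$ satisfy the inequalities of (C3) for $L=\ln N$.

If $w=W_{i\lambda k}>W_{i,\lambda,k+1}$, then $|c_{i\lambda k}(x)|=N^{w+o(1)}$. If in addition $\lambda=\rho$ is positive, then (F1) gives

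$$
N^wc_{i\rho k}(\tilde y_w)\ \sim\ c_{i\rho k}(\tilde x)\ \sim\ (1+\rho)^Mc_{i\rho k}(x), \tag{5}
$$

where $\sim$ means that the quotient tends to $1$.

*Late times.* Fix an atom $i$ and let $r=r_i$. Let $s=N^\tau$, where $\tau\in(0,\alpha)$ avoids the finitely many values at which two finite numbers $W_{i\lambda k}+k\tau$ with different $k$ coincide. For each $\lambda$ with finite $W_{i\lambda0}$, the maximizing $k$ satisfies $W_{i\lambda k}>W_{i,\lambda,k+1}$. Hence,
$$|p_{i\lambda}(x;s)|=N^{\max_k(W_{i\lambda k}+k\tau)+o(1)}.$$
Now divide (3) by $r^s$. The lower levels contribute at most $N^Ce^{-\gamma s}$, so
$$p_{ir}(\tilde x;s)\ge N^{\max_k(\widehat W_{irk}+k\tau)-o(1)} .$$
The left-hand side is at most $N^{\max_k(W_{irk}+k\tau)+o(1)}$. This proves (C2) for our $\tau$, and by continuity on all of $[0,\alpha]$.

It also shows that the dominant monomial of $p_{ir}(\tilde x;s)$ is positive. So by (5), for all $k\in K_i$ and $w=W_{irk}$, both $c_{irk}(x)$ and $c_{irk}(\tilde y_w)$ are positive, and the latter is at least $N^{-o(1)}$. This gives the second part of (C3). It also gives (C4), with $x^*=x$ for one large $N$.

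*Early times.* Let $J_{ir}\neq\varnothing$ and $w=\widehat W_{ir0}$. Choose $0<\beta<\alpha$ such that $2D\beta$ is smaller than $\delta$ and smaller than all distances between different elements of $\mathcal W$. Let $s=tL$ with $t\in J_{ir}$ and $s\le N^\beta$. Such $s$ exist for large $N$.

By Taylor's formula, the coefficients of a polynomial $p$ of degree less than $D$ are bounded by $C(1+s)^D\max_k|p^{(k)}(s)|$. So the right-hand side of (3) is at least $N^{w-D\beta-o(1)}r^s$. On the left-hand side, we have the following estimates, uniformly in $s$:

- The terms with $\rho\ne r$ are bounded by $N^{w-\delta+D\beta+o(1)}r^s$, because $t\in J_{ir}$.
- In the term for $r$, a summand $N^{w'}\tilde y_{w'}$ of $\tilde x$ contributes nothing if $w'>w$. If $w'<w$, its contribution is bounded by $N^{w'+D\beta+o(1)}r^s$.

By the choice of $\beta$, all these contributions are of smaller order than the right-hand side. Hence, $p_{ir}(\tilde y_w;s)>0$. In particular, $p_{ir}$ does not vanish on $F^w$, which proves (C1).

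For $r\ne r_i$, we have covered all $t\in J_{ir}$, since $J_{ir}\subseteq[\delta,t_1]$. For $r=r_i$, the polynomial $p_{ir}(\tilde y_w;\cdot)$ has degree $\min K_i$. Its leading coefficient is at least $N^{-o(1)}$ and all coefficients are bounded by $N^{o(1)}$. So it is also positive for $s\ge N^\beta$.

Thus, the inequalities of (C3) are solvable for an unbounded set of values $L$. The set of all $L$ for which they are solvable is semialgebraic, so it contains a half-line. ∎

### 3.4 From Certificates to Long Runs

A certificate says nothing about ties, i.e., about times at which a negative term is almost as large as the winning one. We remove these ties by a strictly convex perturbation of the weights, both in $w$ and in $\ell_r$. The perturbation also creates room for rounding to an integer point.

**Lemma 3.6 (Soundness of Certificates).** *One can compute a constant $C_0$ from the loop such that the following holds for all $0<\delta\le1/C_0$. If $(W,\alpha)$ is a $\delta$-certificate with $\alpha>\delta$, then for all large $N$ there is a state $x'$ with*
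$$\|x'\|\le N^{1+C_0\delta}\qquad\text{and}\qquad\operatorname{rc}(x')\ge N^{\alpha-\delta}/2 .$$
*Moreover, $\alpha\le D+1$.*

*Proof.* Let $L=\ln N$ and
$$\varepsilon=\frac{(t_1+3)\,\delta}{\gamma^2},\qquad t_0=\delta+2\varepsilon\Lambda,\qquad \psi(w)=w+\frac{\delta\,w^2}{4D^2}.$$
Choose $C_0$ so large that $\delta\le 1/C_0$ implies $\delta\le\gamma/2$ and $2\varepsilon\Lambda^2\le1$, and that $C_0\delta>\delta/4+\varepsilon\Lambda^2+t_0\Lambda$. On $[-D,1]$, the function $\psi$ is strictly increasing and strictly convex, and $w\le\psi(w)\le w+\delta/4$.

All other constants in this proof may depend on the certificate. A quantity is *negligible* compared to another one if its absolute value is smaller by a factor $N^{-\theta}$ for some fixed $\theta>0$.

*Step 1: A real point.* Choose the vectors $y_w$ of (C3) as semialgebraic functions of $L$. Then $\|y_w\|\le L^C$, and the inequalities of (C3) hold in the stronger form

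$$
p_{ir}(y_w;s)\ge L^{-C}s^{\kappa}\ \ \text{ for } s\in L\cdot J_{ir},\qquad\qquad c_{ir_ik}(y_w)\ge L^{-C}, \tag{6}
$$

where $\kappa$ is the degree of $p_{ir}(y_w;\cdot)$. Indeed, the infimum of $p_{ir}(y_w;s)/s^\kappa$ on the closed interval $L\cdot J_{ir}$ is positive and semialgebraic in $L$. For $r=r_i$, we have $\kappa=\min K_i$.

Call a pair $(\rho,w)$ with $w\in\mathcal W$ *free* if $\rho\ne1$ or $w>0$. For free pairs, let $y_{w\rho}\in V\cap F^w$ be the component of $y_w$ in $E_\rho$. Let $\Pi$ be the projection onto $E_1$. Put $y_{0,1}=\Pi x^*$ with $x^*$ from (C4), and $y_{w,1}=0$ for $w<0$.

We have $y_{0,1}\in V\cap F^0$, because finite weights for $\lambda=1$ are non-negative. For atoms with $r_i=1$, the bounds (6) for $w=0$ also hold with $y_{0,1}$ in place of $y_0$. This follows from (C4), since a fixed polynomial with a positive leading coefficient is dominated by its leading monomial on $[\delta L,\infty)$ for large $L$. Now define

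$$
v=\sum_{\rho,\,w}N^{\psi(w)+\varepsilon\ell_\rho^2}\;U^{2\varepsilon\ell_\rho L}\,y_{w\rho}. \tag{7}
$$

*Step 2: Rounding.* Choose $0<\zeta<\min\{\delta/4,\varepsilon\gamma^2\}$ such that $\zeta<\psi(w)-w$ for all non-zero $w\in\mathcal W$. Consider the rational space
$$V'=\{x\in V\mid c_{i1k}(x)=0\text{ for all indices with }W_{i1k}=0\}=(I-\Pi)V\oplus(V'\cap E_1).$$
By (W3), $z$ vanishes on $V'$. By Lemma 3.2(b), the first summand is spanned by integer points of $CN^\zeta B(N)$, since $I-\Pi$ is rational and maps $B(N)$ into itself. Any fixed integer basis of the second summand lies in $C\cdot B(N)$, because finite weights for $\lambda=1$ are non-negative.

All free summands of (7) lie in $V'$, and so does $\Pi x^*-x^*$. Hence, $v-x^*\in V'$. We round this vector to the lattice generated by the integer points above and add $x^*$. This yields a state
$$x=v+e\in V\qquad\text{with}\qquad e\in V'\cap CN^\zeta B(N).$$
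We claim that $g_i(A^nx)\ge0$ for all atoms $i$ and all integers $n$ with $t_0L\le n\le N^{\alpha-\delta}$. Let $S_r$ be the sum of the terms of level $r$ in the closed form (2) of $g_i(A^nx)$.

*Step 3: Early times.* Let $r_i>1$ and $n=tL$ with $t_0\le t\le t_1$. Put
$$H_r=\widehat W_{ir0}+\varepsilon\ell_r^2+t\ell_r\qquad\text{and}\qquad H=\max_rH_r .$$
Then $|S_r|\le N^{H_r+\delta/4+o(1)}$. So the levels with $H_r<H-\delta$ are negligible compared to $N^H$. It suffices to prove $S_r\ge N^{H_r-o(1)}$ for all levels with $H_r\ge H-\delta$.

For such a level, let $t'=t+2\varepsilon\ell_r\in[\delta,t_1+1]$. For every $r'\ne r$ with finite $\widehat W_{ir'0}$, we have
$$
(\widehat W_{ir0}+t'\ell_r)-(\widehat W_{ir'0}+t'\ell_{r'})\;=\;H_r-H_{r'}+\varepsilon(\ell_r-\ell_{r'})^2\;\ge\;\varepsilon\gamma^2-\delta\;\ge\;\delta(1+t').
$$
Hence, $t'\in J_{ir}$. By (C1), $r$ is an eigenvalue and $w:=W_{ir0}=\widehat W_{ir0}$.

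The pair $(r,w)$ is free. Otherwise, $r=1$ and $w=0$. Then $t'\in J_{i1}$ implies $W_{i\lambda0}+t'\ln|\lambda|\le0$ for all $\lambda$, with strict inequality for $|\lambda|\ne1$. Sum this over the conjugates of an eigenvalue of modulus $r_i$ that has finite weight in the atom. The result is negative, which contradicts (W2) and (F3).

As $(r,w)$ is free, we have $w+\zeta<\psi(w)+\varepsilon\ell_r^2$, which controls the contribution of $e$. The summands of (7) with weights above $w$ do not contribute to $S_r$, and those with weights below $w$ are negligible. By (F1) and (6), we obtain for some fixed $\theta>0$
$$
S_r=N^{\psi(w)+\varepsilon\ell_r^2}\,r^n\,\bigl(p_{ir}(y_w;t'L)+O(N^{-\theta})\bigr)\ \ge\ N^{H_r-o(1)}.
$$

*Step 4: Late times.* Let $n=N^\tau$ with $\tau\le\alpha-\delta$. Assume $n\ge t_1L$ if $r_i>1$, and $n\ge t_0L$ if $r_i=1$. Write $r=r_i$, $w_k=W_{irk}$, $k_0=\min K_i$, $k_1=\max K_i$, and
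$$\Phi_k=N^{\psi(w_k)+\varepsilon\ell_r^2}\,n^k,\qquad \Phi=\max_{k\in K_i}\Phi_k,$$
where $\Phi_k=0$ if $w_k=-\infty$.

We first show that $\Phi_k$ is negligible compared to $\Phi$ if $k>k_0$ and $k\notin K_i$. We may assume that $w_k$ is finite.

- Let $k>k_1$. Then $w_k+k\alpha\le w_{k_1}+k_1\alpha$, and so $w_k+k\tau\le w_{k_1}+k_1\tau-\delta$. This suffices, since $0\le\psi(w)-w\le\delta/4$.
- Let $a<k<b$ for consecutive elements $a,b$ of $K_i$, say $k=ua+(1-u)b$ with $0<u<1$. The lines $w_a+a\tau'$ and $w_b+b\tau'$ meet on the upper envelope at some $\tau'>0$. Hence, $w_a>w_b$ and $w_k\le uw_a+(1-u)w_b$. Strict convexity gives $\psi(w_k)<u\psi(w_a)+(1-u)\psi(w_b)$. So $\Phi_k$ is negligible compared to $\Phi_a^u\Phi_b^{1-u}\le\Phi$.

For $k\le k_0$, we have $\Phi_k\le\Phi_{k_0}$. Thus, $\Phi_k\le\Phi$ for all $k$.

Next, we split $p_{ir}(v;n)$ into its monomials.

- Consider the monomials of degree at most $k_0$. The summand $(r,w_0)$ of (7) contributes $N^{\psi(w_0)+\varepsilon\ell_r^2}\,p_{ir}(y_{w_0r};n+2\varepsilon\ell_rL)$. Since $\ell_r\ge0$, the argument is at least $n$ and lies in $L\cdot J_{ir}$. By (6), this contribution is at least $\Phi_{k_0}N^{-o(1)}$. The other summands are negligible compared to it.
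- Let $k\in K_i$ and $k>k_0$. As $w_{k+1}<w_k$, shifts by powers of $U$ do not change $c_{irk}$ on $F^{w_k}$. By (6), the monomial of degree $k$ is at least $\Phi_kN^{-o(1)}$.
- Every other monomial is bounded by $\Phi_kN^{o(1)}$, so it is negligible compared to $\Phi$.

Hence, $p_{ir}(v;n)\ge\Phi N^{-o(1)}$.

The contribution of $e$ to $S_r/r^n$ is negligible as well. If $r>1$, it is bounded by $C\max_kN^{\widehat W_{irk}+k\tau+\zeta}$, and we use (C2) and $\zeta<\varepsilon\gamma^2\le\varepsilon\ell_r^2$. If $r=1$, then only $\lambda=1$ occurs, and $e\in V'$ affects only monomials with $w_k>0$. For these, $w_k+\zeta<\psi(w_k)$. Therefore,
$$S_r\ge\Phi N^{-o(1)}r^n\ge N^{-D-o(1)}r^n .$$
Lower levels occur only if $r>1$. Since $n\ge t_1L$, their total contribution is bounded by $CN^2n^De^{-\gamma n}r^n\le CN^{-D-1}r^n$. This proves the claim of Step 2.

*Step 5: Discarding the prefix.* The state $x'=A^{\lceil t_0L\rceil}x$ satisfies $\operatorname{rc}(x')\ge N^{\alpha-\delta}/2$ for large $N$, and
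$$\|x'\|\le N^{1+\delta/4+\varepsilon\Lambda^2+t_0\Lambda+o(1)}\le N^{1+C_0\delta}.$$

Finally, assume $\alpha>D+1$. Finite weights differ by at most $D+1$. So (C2) at $\tau=\alpha$ implies $\widehat W_{ir_ik}=-\infty$ for all $k>\max K_i$. Then the equation in (C2) holds for all $\tau\ge0$, and the case $k>k_1$ does not arise in Step 4. The upper bound on $n$ was not used anywhere else. Hence, the loop does not terminate on $x'$, a contradiction. ∎

### 3.5 Completeness

We can now prove the main result, which was stated in Sect. 1.

*Proof of Thm. 3.7.* By Thm. 2.7, it remains to consider the case where
$$\alpha^*=\limsup_{N\to\infty}\ \log_NR(N)>0 .$$
For $0<\delta\le1/C_0$, let $\alpha_\delta$ be the supremum of all $\alpha$ that occur in a $\delta$-certificate. By Lemmas 3.5 and 3.6, we have $\alpha^*\le\alpha_\delta\le D+1$. As $R$ is monotonic, Lemma 3.6 also gives
$$\liminf_{N\to\infty}\ \log_NR(N)\ \ge\ \frac{\alpha_\delta-\delta}{1+C_0\delta}.$$
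Letting $\delta\to0$ shows $R(N)=N^{\alpha^*+o(1)}$. Moreover,

$$
\alpha^*\le\alpha_\delta\le\alpha^*+\bigl(1+C_0(D+1)\bigr)\delta. \tag{8}
$$

By Lemma 3.2(c), conditions (C1)–(C3) are effectively first-order expressible over the reals in $W$, $\alpha$, $\delta$, and the numbers $\ell_r$. Condition (C4) depends only on $V$ and on a subset of the rational forms $c_{i1k}$. There are finitely many such choices, and each one is decided by an integer linear program. So we can compute a formula that defines $\delta$-certificates, and hence one that defines $\alpha^*=\inf_\delta\alpha_\delta$ from the $\ell_r$. A real number that is definable from parameters is algebraic over the field they generate.

To approximate $\alpha^*$, choose a rational $\delta\le1/(2C_0)$ and rationals $\ell'_r$ with $|\ell_r-\ell_r'|\le\delta/4$. The numbers $\ell_r$ enter Def. 3.3 only through the intervals $J_{ir}$, and
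$$J_{ir}(\ell,2\delta)\subseteq J_{ir}(\ell',\delta)\subseteq J_{ir}(\ell,\delta/2).$$
Let $\alpha'_\delta$ be defined like $\alpha_\delta$, but with $\ell'$ in place of $\ell$. Smaller intervals impose fewer conditions, so $\alpha_{\delta/2}\le\alpha'_\delta\le\alpha_{2\delta}$. The number $\alpha_\delta'$ is real algebraic and computable by quantifier elimination. By (8), it differs from $\alpha^*$ by at most $2(1+C_0(D+1))\delta$. ∎

The term $o(1)$ in Thm. 3.7 cannot be omitted.

**Example 3.8.** Extend (1) by $x_6\leftarrow2x_6+2x_3$, and replace the last atom by $0<x_6<x_2+x_5$. After $n$ iterations, $x_6$ has the value $2^n\bigl(x_6+\sum_{j<n}(x_3-jx_4)\bigr)$. The first estimate of Ex. 2.2 gains a factor $n=\lfloor\log_3T\rfloor$ and becomes $T^{1+\theta}\log T=O(N)$.

Conversely, use the inputs of Ex. 2.2 with $x_6=1$ and $x_2=\lceil CT^\theta\log T\rceil$. They run for $T$ iterations, since $(n+1)u^\theta<C(1+u)\log T$ for $u=3^n/T$ and a suitable $C$. Hence, $R(N)=\Theta\bigl((N/\log N)^{\log_63}\bigr)$.

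Now we turn to disjunctive guards. They can perform tests during the first $O(\log N)$ iterations, and skipping these iterations can be made expensive.

*Proof of Thm. 3.9.* By Matiyasevich's theorem [20], it is undecidable whether a finite system of equations of the forms $a_i=1$, $a_i+a_j=a_k$, and $a_i\cdot a_j=a_k$ has a solution in $\mathbb N$. Given such a system, we construct a loop. Its variables are the $a_j$, further variables $x_1,\dots,x_4,s,b$, and one variable $v_e$ for each equation $e$ of the form $a_i\cdot a_j=a_k$. The update is
$$x_1\leftarrow x_1-1,\quad x_2\leftarrow2x_2-2x_3,\quad x_3\leftarrow2x_3,\quad s\leftarrow s+1,\quad v_e\leftarrow v_e+a_i,$$
and all other variables keep their values. The guard is the conjunction of the following formulas:

1. $x_1>0\land x_2>0\land x_3>0\land\bigwedge_j 0\le a_j\le b$,
2. $s<0\lor x_3\ge x_1$,
3. $s>b\lor x_3\le x_4$,
4. $s\ne0\lor\bigl(\text{all linear equations of the system hold}\land\bigwedge_ev_e=0\bigr)$,
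5. $s\ne a_j\lor v_e=a_k$, for each equation $e$ of the form $a_i\cdot a_j=a_k$.

The update is triangular with the eigenvalues $1$ and $2$. Due to $x_1$, we have $R(N)\le N$.

Suppose that the system has a solution. Fix it, and let $b=\max_ja_j$ and $h=\lceil\log_2T\rceil$. The input with $x_1=x_2=T$, $x_3=1$, $x_4=2^{h+b}$, $s=-h$, and $v_e=-ha_i$ has norm $O(T)$ and runs for $T$ iterations. So $R(N)=\Theta(N)$.

Suppose that there is no solution. Consider an input of norm at most $N$ for which the guard holds at the times $0,\dots,T$, where $T>\log_2N$. At time $T$, we have $x_3>N\ge x_4$ and thus $s>b$. If $s$ were negative initially, it would pass through all values $0,\dots,b$, and Formulas 4 and 5 would show that the $a_j$ are a solution. So $s\ge0$ holds initially, and the initial values satisfy $x_3\ge x_1>T$ and $N\ge x_2>Tx_3>T^2$. Hence, $R(N)=O(\sqrt N)$.

This bound is attained by $s=1$, $x_1=x_3=T$, and $x_2=T^2$, with all other variables equal to $0$. So $R(N)=\Theta(\sqrt N)$. ∎

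## 4 Related Work and Conclusion

We showed that the worst-case runtime of a terminating conjunctive linear loop over the integers is constant, logarithmic, or a power of $N$ up to a factor $N^{o(1)}$. Together with the decidability of termination [15], this gives an algorithm that classifies every such loop and computes its exponent. For the tightness question of [17, 18], the answer is positive for conjunctive linear loops, even beyond *prs*-loops. It is negative for linear *prs*-loops with general guards.

**Related Work:** The closest results are the upper bounds of [14, 17], which also cover non-linear arithmetic, and the work of Frohn, Giesl, Giesl, and Lommen [11] on constant runtime. Besides the integer case mentioned in Sect. 1, the latter handles loops over $\mathbb R$ and $\mathbb Q$ with real eigenvalues. Multiphase-linear ranking functions imply linear upper bounds [1], and incomplete techniques for lower bounds were developed in [12]. Recently, termination of non-deterministic linear constraint loops over the reals was shown to be decidable [16].

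Tight exponents are known to be computable in other program models. For size-change abstractions, they are rational [7]. For a language with bounded loops, tight polynomial bounds are computed in [2]. These models do not capture the cancellation between terms that determines the runtime of (1).

Analyzing guards through their dominant positive eigenvalues goes back to [4, 15, 23]. The space $V(W)$ is a term of the Harder–Narasimhan filtration that Faltings and Wüstholz [10] introduced into Diophantine approximation. Its uniqueness and its descent to $\mathbb Q$ are standard arguments in that area [5, 9].

**Limitations:** The Subspace Theorem is ineffective. So while the exponent is computable, our proof gives no computable rate for the term $o(1)$. We also do not obtain an unconditional test whether $\alpha$ *equals* a given rational number. Under Schanuel's conjecture, such a test follows from Thm. 3.7 and the decidability of the real exponential field [19]. Finally, we have not analyzed the cost of the procedure or implemented it.

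## Appendix

### A Proof of Lemma 2.3

We use the theorem of Poincaré and Pólya [13, §2.24]: if a real polynomial $f$ is positive on $[0,\infty)$, then all coefficients of $(1+X)^Mf(X)$ are positive for all large $M$.

Let $\chi$ be the characteristic polynomial of $A$. For $u\in[0,1]$, Hermite interpolation gives a real polynomial $h_u$ of degree less than $D$ that agrees with $X^u$ at the positive eigenvalues and with $0$ at all other eigenvalues, in each case with the multiplicity of the eigenvalue. Thus, $h_u(A)$ acts as $\rho^uU^u$ on each $E_\rho$ and as $0$ on the other generalized eigenspaces. The coefficients of $h_u$ are continuous in $u$.

On a fixed neighborhood of the positive eigenvalues, all $h_u$ are positive. On the rest of $[0,\infty)$, we have $\chi(X)^2\ge(1+X)^{2D}/C$. Hence, for a large constant $b$, all polynomials $f_u=h_u+b\chi^2$ are positive on $[0,\infty)$. They have degree $2D$.

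For fixed $M$, the set of all $u$ for which $(1+X)^Mf_u$ has only positive coefficients is open, and it grows with $M$. By compactness, one $M$ works for all $u\in[0,1]$, and all coefficients are at least $1/C$. Put $q=M+2D$.

Now let $n=\lfloor s\rfloor$ and $u=s-n$. Since $\chi(A)=0$, we obtain
$$
\sum_\rho p_{i\rho}(\tilde x;s)\rho^s\;=\;g_i\bigl(A^n(I+A)^Mf_u(A)\,x\bigr)\;\ge\;\frac1C\sum_{j=0}^q g_i(A^{n+j}x).
$$
The summands on the right are non-negative. The sequence $j\mapsto g_i(A^{n+j}x)$ satisfies the recurrence given by $\chi$. So the coefficients $\lambda^np^{(k)}_{i\lambda}(x;n)/k!$ of its closed form are fixed linear functions of its first $D$ values. This proves (3) with $n$ in place of $s$ on the right-hand side. By Taylor's formula, passing from $n$ to $s$ changes that side by a bounded factor. ∎

### B Proof of Lemma 3.2

We use two classical results.

*Subspace Theorem* [21, Ch. VI]. Let $f_1,\dots,f_h$ be linearly independent linear forms in $h$ variables with complex algebraic coefficients, and let $\theta>0$. Then the non-zero $x\in\mathbb Z^h$ with $\prod_j|f_j(x)|<\|x\|^{-\theta}$ lie in finitely many proper rational subspaces, up to finitely many exceptions.

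We apply it as follows. Suppose that non-zero $x_N\in\mathbb Z^h$ satisfy $\|x_N\|\le N^C$ and $\prod_j|f_j(x_N)|\le CN^{-\theta}$ along a sequence $N\to\infty$. Then infinitely many members of the sequence lie in one proper rational subspace. For $h=1$, no such sequence exists.

*Mahler's transference theorem* [6, Ch. VIII]. If a symmetric convex body in $\mathbb R^h$ does not contain $h$ linearly independent integer points, then there is a non-zero integer linear form that is bounded on the body by a constant depending only on $h$.

We also need bases adapted to the spaces $F^w$. Let $X'\subsetneq X\subseteq F^{-D}$ be rational. The image of $X\cap F^w$ in $X/X'$ has dimension $\dim(X\cap F^w)-\dim(X'\cap F^w)$. So there are algebraic vectors $e_j\in X\cap F^{a_j}$ whose images form a basis of $X/X'$, such that those with $a_j\ge w$ span the image of $X\cap F^w$ for each $w$. By the definition of the degree,

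$$
\sum_ja_j=\deg X-\deg X'. \tag{9}
$$

(a) Suppose that infinitely many $x_N$ lie outside $V$. Let $X$ be a rational space of minimal dimension with $V\subseteq X\subseteq F^{-D}$ that contains infinitely many of these. Since $X\supsetneq V$, the definition of $V$ gives $\deg X<\deg V$.

Take an adapted basis of $X/V$ with coordinate forms $f_j$. The images of the $x_N\in X$ are non-zero points of a fixed lattice in $X/V$, of norm at most $N^2$. By (4), we have $|f_j(x_N)|\le N^{a_j+o(1)}$. By (9), the product of these bounds is at most $N^{-\theta}$ for some $\theta>0$. By the Subspace Theorem, infinitely many of the images lie in a proper rational subspace of $X/V$. This contradicts the minimality of $X$.

(b) Suppose that the claim fails along a sequence $N\to\infty$. By transference, there are non-zero linear forms $f_N$ on $V$ that are integral on $V\cap\mathbb Z^D$ and bounded by $C$ on $V\cap N^\zeta B(N)$. This body contains the real points of $V$ of norm at most $N^{-D}/C$, so $\|f_N\|\le CN^D$.

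Let $Y$ be a rational subspace of the dual of $V$ that contains infinitely many $f_N$ and has minimal dimension. Then $Y$ is the dual of $V/X'$ for a rational $X'\subsetneq V$. Take adapted vectors $e_j$ for $V/X'$. The real and imaginary parts of $N^{a_j}e_j$ lie in $V\cap C\cdot B(N)$. Hence, $|f_N(e_j)|\le CN^{-a_j-\zeta}$.

By (9), we have $\sum_ja_j=\deg V-\deg X'\ge0$, and so $\prod_j|f_N(e_j)|\le CN^{-\zeta}$. The maps $f\mapsto f(e_j)$ are linearly independent forms on $Y$ with algebraic coefficients. Thus, the Subspace Theorem contradicts the minimality of $Y$.

(c) We have $AF^w=F^w$ and hence $\deg(AX)=\deg X$. By uniqueness, $AV=V$.

For an arbitrary complex subspace $X\subseteq F^{-D}$, let $\deg^*X$ be the average of its degrees with respect to the conjugate families $(\sigma F^w)_w$. Here, $\sigma$ ranges over the Galois group of the splitting field of the characteristic polynomial. For rational $X$, we have $\deg^*X=\deg X$.

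Like $\deg$, the function $\deg^*$ takes finitely many values and satisfies the inequality for sums and intersections. So it has a unique largest maximizer among all complex subspaces of $F^{-D}$. The function $\deg^*$ is invariant under all field automorphisms of $\mathbb C$, and hence so is this maximizer. Therefore, it is rational, and it equals $V$.

Now fix the relative order of the entries of $W$ and the positions of $-\infty$. There are finitely many such choices, and each one determines the finitely many spaces $\sigma F^w$. Then $\deg^*X$ is a linear function of the finite entries of $W$, whose coefficients are determined by the dimensions of the spaces $X\cap\sigma F^w$. Representing complex subspaces by pairs of real matrices, we can therefore express "$X$ is the largest maximizer of $\deg^*$" in first-order logic over the reals.

Any subspace with the same intersection dimensions as $V$ is a maximizer of the same dimension, so it equals $V$. Hence, only finitely many spaces $V(W)$ occur. To find them, enumerate rational subspaces until the decidable sentence "for every weight $W$, the space $V(W)$ is in the list" becomes true. ∎
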